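# A proof by averaging of Yazdi's lower bound for Perron–Frobenius degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yazdi proved that the Perron–Frobenius degree of a Perron number is at least $2\pi/(3\eta)$, where $\eta\le 1$ is an angle determined by a non-real conjugate. We give a half-page proof, with the optimal constant $\pi$ and no restriction on $\eta$. It uses the positive Perron eigenvector, the pigeonhole principle, and one identity between two weighted averages.

## 1. Introduction

A *Perron number* is a real algebraic integer $p\ge1$ that exceeds the absolute values of its other Galois conjugates. A non-negative square matrix is *primitive*, or *aperiodic*, if some power of it has positive entries. Lind [11] showed that every Perron number $p$ is the spectral radius of a primitive integer matrix. The least size of such a matrix is the *Perron–Frobenius degree* $d_{PF}(p)$.

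**Theorem 1.** *Let $p$ be a Perron number with a non-real Galois conjugate $p'$, and put*
$$\eta=\arctan\frac{p-\operatorname{Re}p'}{|\operatorname{Im}p'|}.$$
*Then $d_{PF}(p)\ge \pi/\eta$.*

### Previous results

Following an idea of Lind, Yazdi [16, Theorem 1.1] proved that $d_{PF}(p)\ge 2\pi/(3\eta)$ when $\eta\le1$. This is the result quoted in the 2026 survey [13, §4.4.2]. Theorem 1 contains it.

A stronger bound is implicit in classical matrix theory. Dmitriev and Dynkin [2] proved that a non-real eigenvalue $\lambda$ of an $n\times n$ stochastic matrix satisfies
$$\operatorname{Re}\lambda+|\operatorname{Im}\lambda|\tan(\pi/n)\le 1. \tag{1}$$
After the usual rescaling by the Perron eigenvector, (1) implies Theorem 1. I have not seen this consequence recorded.

Kellogg and Stephens [9] replaced $n$ in (1) by the length of the longest simple cycle in the graph of the matrix; see also [6] and [7, §2]. Karpelevich [8] found the exact eigenvalue region, and Verbeken and Ginis [15] recently gave a new proof of his theorem. Ohga, Ito and Kolchinsky [12, 10] obtained two further proofs of (1) as consequences of thermodynamic refinements.

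### What is new

The contribution is the proof in Section 2. It does not cite (1), but reproves it. The only theorem about non-negative matrices that it uses is Perron's: *a primitive matrix has an eigenvector with positive entries for its spectral radius.*

The proofs in [2, 10, 12, 16] each rest on a nonlinear estimate: a trigonometric inequality for polygons, Jensen's inequality, or the isoperimetric inequality. Here an exact identity takes the place of that estimate, and no polygon or winding number is needed. Section 3 gives a comparison and credits the ingredients. Section 4 shows that the constant $\pi$ is optimal and gives short proofs of Yazdi's two corollaries.

## 2. The proof

An *average* means a weighted average with non-negative weights. A half-plane and its complement are both convex, so each is closed under taking averages.

**Proof of Theorem 1.** Let $A=(a_{jk})$ be a primitive $n\times n$ integer matrix with spectral radius $p$. The minimal polynomial of $p$ divides the characteristic polynomial of $A$. Hence $p,p',\overline{p'}$ are eigenvalues of $A$, and $n\ge3$. We may assume $\operatorname{Im}p'>0$.

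Suppose, for a contradiction, that $\eta<\pi/n$. This says exactly that $p'/p$ lies in the open half-plane
$$H=\{w\in\mathbb C:\ \operatorname{Re}w+\tan(\pi/n)\operatorname{Im}w>1\}.$$
The boundary of $H$ passes through $1$ and $e^{2\pi i/n}$, and $0\notin H$. So $H$ meets the unit circle in the arc $\{e^{it}:0<t<2\pi/n\}$. In particular, **$H$ contains no root of unity of order at most $n$.**

*Step 1: find a cycle.* Choose $v$ with positive entries and $x\neq0$ such that $Av=pv$ and $Ax=p'x$. Put $z_j=x_j/v_j$. Whenever $z_j\ne0$, the $j$th row of $Ax=p'x$ reads
$$\frac{p'}{p}=\sum_{k}\frac{a_{jk}v_k}{p\,v_j}\cdot\frac{z_k}{z_j}. \tag{2}$$
Since $Av=pv$, the right side is an average of the ratios $z_k/z_j$. So $z_k/z_j\in H$ for some $k$. Then $z_k\ne0$, and we can repeat the argument with $k$ in place of $j$.

Eventually an index recurs. Reading the entries of $z$ around the resulting cycle gives $m\le n$ non-zero numbers $y_r$, indexed by $r\in\mathbb Z/m\mathbb Z$, with
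$$y_{r+1}/y_r\in H\quad\text{for every } r.$$

*Step 2: average around the cycle.* As $\zeta$ runs over the $m$th roots of unity, the vectors $(\zeta^r)_r$ form an orthogonal basis of $\mathbb C^m$. Write $y_r=\sum_\zeta c_\zeta\zeta^r$. Orthogonality gives
$$\sum_r\overline{y_r}\,y_{r+1}=m\sum_\zeta|c_\zeta|^2\zeta,\qquad \sum_r|y_r|^2=m\sum_\zeta|c_\zeta|^2 .$$
Dividing, we obtain
$$\frac{\sum_r|y_r|^2\,(y_{r+1}/y_r)}{\sum_r|y_r|^2}=\frac{\sum_\zeta|c_\zeta|^2\,\zeta}{\sum_\zeta|c_\zeta|^2}. \tag{3}$$
The left side is an average of points in $H$. The right side is an average of points outside $H$. This is a contradiction, so $n\ge\pi/\eta$. ∎

**Remark.** Integrality was used only to see that $p'$ is an eigenvalue. For a stochastic matrix, the same argument with $p=1$ and $v=(1,\dots,1)^T$ proves (1).

In (2) we can also choose $k$ with $a_{jk}>0$. Step 1 then produces a simple cycle in the graph of $A$. So $n$ may be replaced by the length $\ell$ of the longest simple cycle, provided $\ell\ge3$. The case $\ell\le2$ cannot occur, by the same argument with $H$ the open upper half-plane. Thus the proof also gives the Kellogg–Stephens refinement: the graph of $A$ has a simple cycle of length at least $\pi/\eta$.

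## 3. Comparison with earlier proofs

| Proof | Reduction | Core step |
|---|---|---|
| Yazdi [16] | Lind's lattice points, projection to a three-dimensional cone, non-degeneracy, passage to an invariant polygon | A five-step trigonometric estimate, with separate cases for large and small angles |
| Dmitriev–Dynkin [2] | An invariant convex polygon with the origin in its interior | An extremal inequality for the angles of a polygon |
| Ohga–Ito–Kolchinsky [12] | Decomposition of the stationary flow into cycles | The isoperimetric inequality for possibly self-intersecting polygons |
| Kolchinsky–Ohga–Ito [10] | A certifying cycle and its winding number | Convexity of a logarithmic-trigonometric function, and Jensen's inequality |
| Section 2 | Equation (2) and the pigeonhole principle | Identity (3) |

The papers [10, 12] prove more than (1), which accounts for part of their length. The simplest earlier route to Theorem 1 that I know is that of Dmitriev and Dynkin. After the same rescaling by $v$, it has three parts.

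1. Show that the convex hull of the $z_j$ is a non-degenerate polygon $P_1\dots P_M$, is invariant under multiplication by $p'/p$, and has the origin $O$ in its interior (see [15, §2]).
2. Deduce from invariance that $\angle OP_jP_{j+1}\ge\pi/2-\eta$ for every $j$.
3. Prove that, for any interior point $O$ of a convex $M$-gon, one of these angles is at most $\pi/2-\pi/M$.

The third part carries the difficulty. For $M=3$ it is already the classical bound on the Brocard angle; see [1]. Section 2 needs none of the three parts. It never orders the points in the plane or measures angles between them. Once $H$ is defined, the only inequality it uses is that a half-plane is closed under averaging.

**Credit.** Reading the eigenvalue equation as a convex combination is due to Dmitriev and Dynkin. Controlling an eigenvalue through cycles of the graph goes back at least to Kellogg and Stephens. Cycles whose eigenvector ratios lie in a half-plane appear in [10].

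Identity (3) is the standard description of the numerical range of a normal matrix, applied to the cyclic shift. Finite Fourier series were applied to polygons by Schoenberg [14]; see also [3]. Johnson [5] studied numerical ranges of doubly stochastic matrices through their graphs. For those matrices, Birkhoff's theorem (see [4]) gives a reduction to permutations. Step 1 needs neither double stochasticity nor a decomposition theorem.

The step I believe to be new is to read the Rayleigh quotient of the shift as an average of the ratios selected in Step 1, which ends the proof at once. I know [2, 5, 6, 9] only through secondary sources, chiefly [7, 10, 15], and I have not seen the supplement to [10]. The claim of novelty is subject to that limitation.

## 4. Sharpness and applications

Nothing in this section is needed for Theorem 1.

**Proposition 2.** *For each $n\ge3$, the Perron number $p=1+2^{1/n}$ has a conjugate for which $d_{PF}(p)=\pi/\eta=n$.*

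*Proof.* Let $C$ be the permutation matrix of an $n$-cycle, with one entry $1$ changed to $2$. Its characteristic polynomial is $X^n-2$, which is irreducible by Eisenstein's criterion. The matrix $I+C$ is primitive with spectral radius $p$, so $d_{PF}(p)\le n$. For the conjugate $p'=1+2^{1/n}e^{2\pi i/n}$,
$$\tan\eta=\frac{1-\cos(2\pi/n)}{\sin(2\pi/n)}=\tan\frac{\pi}{n}.$$
Theorem 1 now gives $d_{PF}(p)\ge n$. ∎

An algebraic unit $q>1$ is *biPerron* if its other conjugates, except possibly $1/q$, lie in the annulus $1/q<|z|<q$. The next statement combines Corollaries 1.2 and 1.3 of [16]. Yazdi attributes the cubic case to unpublished work of Lind, McMullen and Thurston. The substitution $q+1/q=p$ below is taken from [16].

**Corollary 3.** *The Perron–Frobenius degree is unbounded on cubic Perron numbers, and on biPerron numbers of degree at most $6$.*

*Proof.* Fix an integer $k\ge1$. The polynomial $f(X)=X^3+kX-1$ is increasing on $\mathbb R$, and its only real root $\alpha$ lies in $(0,1/k)$. So $f$ has no integer root and is irreducible. By Vieta's formulas, its other roots are $-\alpha/2\pm i\beta$, where $\beta=\sqrt{k+3\alpha^2/4}$.

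*The cubic case.* For an integer $c>k/(3\alpha)$, put $p=c+\alpha$ and $p'=c-\alpha/2+i\beta$. Then $p^2-|p'|^2=3c\alpha-k>0$, so $p$ is a cubic Perron number. Moreover
$$\eta<\tan\eta=\frac{3\alpha}{2\beta}<\frac32\,k^{-3/2}. \tag{4}$$
Theorem 1 gives $d_{PF}(p)>2k^{3/2}$.

*The biPerron case.* Keep $k$ fixed and let $c\to\infty$. Let $q$ and $q'$ be the solutions of modulus at least $1$ of
$$q+1/q=p,\qquad q'+1/q'=p'.$$
Then $q=p+o(1)$ and $q'=p'+o(1)$. Hence $q=c+\alpha+o(1)$ and $|q'|=c-\alpha/2+o(1)$. For large $c$, the number $q$ is therefore real and
$$1<|q'|<q<|q'|^2 .$$
The monic integer polynomial $X^3f(X+X^{-1}-c)$ has constant term $1$. Its roots are $q,q',\overline{q'}$ and their inverses. So $q$ is biPerron, of degree at most $6$.

We check that $q'$ is a conjugate of $q$. Since $p\in\mathbb Q(q)$ has a non-real conjugate, so does $q$. If $q'$ were not a conjugate, the conjugates of $q$ would be $q$, $1/q'$, $1/\overline{q'}$ and possibly $1/q$. Their product would be an integer in $(0,1)$, which is impossible.

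Finally, $(q-\operatorname{Re}q')/|\operatorname{Im}q'|\to3\alpha/(2\beta)$. By (4) and Theorem 1, $d_{PF}(q)>2k^{3/2}$ for large $c$. Since $k$ is arbitrary, both claims follow. ∎

## References

1. Á. Besenyei, *The Brocard angle and a geometrical gem from Dmitriev and Dynkin*, Amer. Math. Monthly 122 (2015), 495–499.
2. N. Dmitriev and E. Dynkin, *On the characteristic numbers of a stochastic matrix*, Dokl. Akad. Nauk SSSR 49 (1945), 159–162; *On characteristic roots of stochastic matrices*, Izv. Akad. Nauk SSSR Ser. Mat. 10 (1946), 167–184.
3. K. Fan, O. Taussky and J. Todd, *An algebraic proof of the isoperimetric inequality for polygons*, J. Washington Acad. Sci. 45 (1955), 339–342.
4. R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2012, Chapter 8.
5. C. R. Johnson, *An inclusion region for the field of values of a doubly stochastic matrix based on its graph*, Aequationes Math. 17 (1978), 305–310.
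6. C. R. Johnson, R. B. Kellogg and A. B. Stephens, *Complex eigenvalues of a nonnegative matrix with a specified graph II*, Linear Multilinear Algebra 7 (1979), 129–143.
7. C. R. Johnson, C. Marijuán, P. Paparella and M. Pisonero, *The NIEP*, arXiv:1703.10992.
8. F. I. Karpelevich, *On the characteristic roots of matrices with nonnegative elements*, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951), 361–383.
9. R. B. Kellogg and A. B. Stephens, *Complex eigenvalues of a non-negative matrix with a specified graph*, Linear Algebra Appl. 20 (1978), 179–187.
10. A. Kolchinsky, N. Ohga and S. Ito, *Cycle affinity and winding localize eigenvalues of Markov generators*, arXiv:2605.15884.
11. D. Lind, *The entropies of topological Markov shifts and a related class of algebraic integers*, Ergodic Theory Dynam. Systems 4 (1984), 283–300.
12. N. Ohga, S. Ito and A. Kolchinsky, *Thermodynamic bound on the asymmetry of cross-correlations*, Phys. Rev. Lett. 131 (2023), 077101; arXiv:2303.13116.
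13. A. Rafiqi and A. Zeytin, *Thurston's legacy at the interface of surface dynamics, train tracks, and arithmetic*, arXiv:2610.13347.
14. I. J. Schoenberg, *The finite Fourier series and elementary geometry*, Amer. Math. Monthly 57 (1950), 390–404.
15. B. Verbeken and V. Ginis, *A proof of the Karpelevič theorem via invariant polygons*, arXiv:2609.26058.
16. M. Yazdi, *Lower bound for the Perron–Frobenius degrees of Perron numbers*, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1711.06885.
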